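# A short proof of the separation-of-variables basis theorem for $gl(M|N)$ spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillet, Niccoli and Vignoli proved that the transfer matrices of the twisted inhomogeneous $gl(M|N)$ chain generate a separation-of-variables basis from a generic covector, for almost all inhomogeneities. We prove their theorem in full in half a page. The proof evaluates no determinant and uses no Jordan form and no $R$-matrix identity. As a complement, we find exactly which inhomogeneities are exceptional when the odd block of the twist is diagonalizable.

## 1. The theorem

Let $V=\mathbb C^{M|N}$ and $d=M+N$. Fix a homogeneous basis $v_1,\dots,v_d$, and write $|i|\in\{0,1\}$ for the parity of $v_i$. The space of states is $\mathcal H=V^{\otimes L}$, and an auxiliary copy of $V$ has label $0$.

The graded transposition $P_{ab}$ exchanges factors $a$ and $b$ of a basis tensor, with a sign $-1$ for each pair of odd vectors whose order is reversed. For an even operator $A$ on $V\otimes\mathcal H$, write $A(v_j\otimes w)=\sum_i v_i\otimes A_{ij}w$ and set $\operatorname{str}_0A=\sum_i(-1)^{|i|}A_{ii}$.

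Fix $\eta\ne0$ and an even (that is, block diagonal) matrix $K\in\operatorname{End}V$. Let $K_n$ denote its action on factor $n$. The transfer matrix with inhomogeneities $\xi=(\xi_1,\dots,\xi_L)$ is
$$
T(u)=\operatorname{str}_0\big[K_0R_{0L}(u-\xi_L)\cdots R_{01}(u-\xi_1)\big],\qquad R_{ab}(u)=u+\eta P_{ab}.
$$
For $S\in\mathcal H^*$, consider the $d^L$ covectors
$$
S_h=S\,T(\xi_1)^{h_1}\cdots T(\xi_L)^{h_L},\qquad h\in\{0,\dots,d-1\}^L. \tag{1}
$$

Throughout, $K$ has *simple spectrum* in the sense of [1]: each of its eigenspaces is a line. Jordan blocks and the eigenvalue $0$ are allowed. Call $s\in V^*$ *good* if it vanishes on no eigenvector of $K$. Good covectors exist because $K$ has finitely many eigenlines.

Tensor products of covectors are the ordinary ones, without signs. "Almost all" means outside the zero set of a nonzero polynomial.

**Theorem 1.**

**(a)** If $s_1,\dots,s_L$ are good and $S=s_1\otimes\cdots\otimes s_L$, then (1) is a basis of $\mathcal H^*$ for almost all $\xi$.

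**(b)** The family (1) is a basis for almost all pairs $(S,\xi)$.

**(c)** Whenever (1) is a basis, every joint eigenspace of the $T(u)$ is a line. An eigenvector $v$ with eigenvalue $\theta(u)$ has coordinates $S_h(v)=S(v)\prod_n\theta(\xi_n)^{h_n}$.

**(d)** If $K$ is also diagonalizable, then for almost all $\xi$ the $T(u)$ are simultaneously diagonalizable with simple joint spectrum.

Parts (a)–(c) are the main theorem of Maillet, Niccoli and Vignoli [1, Theorem 2.1]. Part (d) is its companion [1, Proposition 2.1].

## 2. The proof

**One site.** Let $s$ be good. The common kernel of $s,sK,\dots,sK^{d-1}$ is $K$-invariant by the Cayley–Hamilton theorem. It contains no eigenvector, so it is zero. Hence these $d$ covectors form a basis of $V^*$. A tensor product of bases is a basis, so for $S$ as in (a) the covectors
$$
SK_1^{h_1}\cdots K_L^{h_L}=s_1K^{h_1}\otimes\cdots\otimes s_LK^{h_L} \tag{2}
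$$
form a basis of $\mathcal H^*$.

**One supertrace.** A basis tensor contributes to $\operatorname{str}_0P_{0n}$ only if its factors $0$ and $n$ are the same vector $v_i$. Then $P_{0n}$ multiplies it by $(-1)^{|i|}$, which cancels the sign in the supertrace. So $\operatorname{str}_0P_{0n}=1$, and
$$
\operatorname{str}_0(K_0P_{0n})=\operatorname{str}_0(P_{0n}K_n)=K_n. \tag{3}
$$

**Proof of (a) and (b).** Take any pairwise distinct $\xi_1,\dots,\xi_L$. Rescaling each factor in the definition of $T(\xi_n)$ gives
$$
X_n(\xi):=\frac{T(\xi_n)}{\eta\prod_{m\ne n}(\xi_n-\xi_m)}
=\operatorname{str}_0\Big[K_0\Big(1+\frac{\eta P_{0L}}{\xi_n-\xi_L}\Big)\cdots P_{0n}\cdots\Big(1+\frac{\eta P_{01}}{\xi_n-\xi_1}\Big)\Big],
$$
where $P_{0n}$ occupies the place of site $n$. Thus $X_n(\xi/t)$ is a polynomial in $t$, and by (3) its constant term is $K_n$.

The covectors $S\prod_nX_n(\xi/t)^{h_n}$ are therefore polynomial in $t$, and at $t=0$ they are the basis (2). So they form a basis for all but finitely many $t$. For $t\neq 0$ they are the covectors (1) at the point $\xi/t$, up to nonzero scalars.

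The determinant of (1) is a polynomial in $(S,\xi)$. For each $S$ as in (a), we have found a point where it is nonzero. This proves (a) and (b).

**Proof of (c).** The formula for $S_h(v)$ is immediate from (1). If $S(v)=0$, it shows that a basis of $\mathcal H^*$ vanishes on $v$, so $v=0$. Hence $S$ is injective on each joint eigenspace. ∎

This completes the proof of the main theorem. For (d) we also use the standard fact that $T(u)$ and $T(u')$ commute [3].

**Proof of (d).** The $d^L$ tuples of eigenvalues of $(K_1,\dots,K_L)$ are distinct, so some combination $\sum c_nK_n$ has $d^L$ distinct eigenvalues. Put $Y(\xi)=\sum c_nX_n(\xi)$. The discriminant of its characteristic polynomial is a rational function of $\xi$. It is not identically zero, because $Y(\xi/t)$ has constant term $\sum c_nK_n$.

So $Y$ has $d^L$ distinct eigenvalues for almost all $\xi$. Every $T(u)$ commutes with $Y$ and is therefore diagonal in its eigenbasis. The joint eigenvalues of the $T(u)$ are distinct because they determine the eigenvalues of $Y$. ∎

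## 3. Previous work and what is new

**Previous results.** The family (1) and the ungraded theorem are due to Maillet and Niccoli [2]. The graded theorem was proved in [1] by adapting their argument and quoting their propositions. That is the simplest earlier proof I know.

For ungraded chains, Ryan and Volin [4] constructed such bases in more general representations using Gelfand–Tsetlin theory. For graded chains with diagonalizable twist of simple spectrum, Chernyak, Leurent and Volin [5] identified the Bethe algebra with a Wronskian algebra and obtained a cyclic vector under explicit conditions on $\xi$. These results need much more machinery, and cyclicity alone does not show that the particular monomials in (1) give a basis.

**The simplification.** I keep the idea of [2] that $T(\xi_n)$ degenerates to $K_n$ when the inhomogeneities are far apart. What is new is that all the computations used in [1, 2] to exploit this idea can be dropped.

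| Ingredient of the earlier proof | In Section 2 |
|---|---|
| Formula for $T(\xi_n)$ as an ordered product of $R$-matrices on $\mathcal H$ | Not needed: only the supertrace (3) is taken |
| Analysis of the determinant at large $\xi$ [2, Prop. 2.4] | The covectors themselves are polynomial in $t$; put $t=0$ |
| Graded dual-basis calculation and factorization of a $d^L\times d^L$ determinant | A tensor product of bases is a basis |
| Jordan form and evaluation of a confluent Vandermonde determinant [2, Prop. 2.2] | A nonzero invariant subspace contains an eigenvector |
| For (d), non-orthogonality of left and right eigenvectors [2, Prop. 2.5] | One discriminant is nonzero |

The one-site argument is the Popov–Belevitch–Hautus test from control theory [6]. The normalized operators $X_n$ are the nonlocal Hamiltonians studied by Tsuboi, Zabrodin and Zotov [7].

**Agreement with the statement in [1].** The signs in the definition of the product covector in [1] are chosen there to produce the ordinary dual basis. That covector is therefore our $s_1\otimes\cdots\otimes s_L$.

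The condition on $s$ is stated in [1] in Jordan coordinates. Write $K=WK_JW^{-1}$ with upper triangular Jordan blocks. The eigenlines of $K$ are spanned by the columns of $W$ that begin the blocks. So $s$ is good exactly when the first coordinate of $sW$ in each block is nonzero, which is the condition of [1].

Theorem 2.1 of [1] prints $sW^{-1}$ here. This is a misprint for $sW$, the convention used in Theorem 4.1 of that paper, and the printed version already fails for $L=1$. The separate results of [1] on the Hubbard model and on the $gl(1|2)$ spectrum are not treated here.

## 4. Complement: the exact exceptional set

Nothing above depends on this section. Theorem 1 does not say whether a given $\xi$ admits a basis of the form (1). We answer this when the odd block of $K$ is diagonalizable, which covers every diagonalizable twist and every twist with $N\le1$. To my knowledge the result is new for $M,N\geq1$.

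Assume $d,L\ge2$, and put
$$
H_n=\frac{T(\xi_n)}{\eta},\qquad z_{ab}=\xi_b-\xi_a,\qquad
\kappa=d^{L-2}\sum_{r=1}^{d-1}r^2,\qquad \mu=d^{L-2}\Big(\binom d2+N\Big).
$$
Fix a good $s$, and let $\delta=\det\big(sK^{i-1}v_j\big)_{i,j=1}^d$. By Section 2, $\delta\ne0$.

**Theorem 2.** Suppose that the odd block of $K$ is diagonalizable. There is a covector $S$, polynomial in $\xi$ and $\eta$, for which the determinant $D$ of the covectors $SH_1^{h_1}\cdots H_L^{h_L}$ is
$$
D=\pm\,\delta^{Ld^{L-1}}\,\Pi,\qquad
\Pi=\prod_{a<b}z_{ab}^{\kappa}\,(z_{ab}-\eta)^{\kappa}\,(z_{ab}+\eta)^{\kappa+\mu}. \tag{4}
$$
Moreover, (1) is a basis for some covector, and then for almost all covectors, if and only if
$$
\xi_a-\xi_b\notin\{0,\eta,-\eta\}\quad\text{for all }a\ne b. \tag{5}
$$

*Proof.* Choose the odd basis vectors to be eigenvectors of $K$, and treat $\eta$ as a variable. For a given $i$, write $P=P_{i,i+1}$ and $z=z_{i,i+1}$. A superscript $\tau$ denotes the exchange of $\xi_i$ and $\xi_{i+1}$. Besides commutativity of the $T(u)$, we use two standard facts.

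* The Yang–Baxter equation [3] gives
$$
T(u)\,(\eta+zP)=(\eta+zP)\,T(u)^\tau. \tag{6}
$$
* On polynomial covectors $F$, the operators
$$
\sigma_iF=F^\tau P+\eta\,\frac{F-F^\tau}{z}
$$
satisfy the Coxeter relations of the symmetric group $\mathfrak S_L$. This is the action of $\mathfrak S_L$ on an induced module of the degenerate affine Hecke algebra [8]. Its use for spin chains follows [9].

*Step 1: the covector.* Put $\varphi_{kl}(x)=x$ if $k=l$ and $v_k$ is odd. Put $\varphi_{kl}(x)=-1$ if $k>l$ and $v_k,v_l$ are both odd. In all other cases put $\varphi_{kl}(x)=1$. Let $\Phi$ be the diagonal operator that multiplies $v_{j_1}\otimes\cdots\otimes v_{j_L}$ by $\prod_{a<b}\varphi_{j_aj_b}(z_{ab})$. Define
$$
S^0=s^{\otimes L}\Phi,\qquad S=\frac1{L!}\sum_{w\in\mathfrak S_L}\sigma_wS^0 .
$$
Since $\varphi_{lk}(-x)=(-1)^{|k||l|}\varphi_{kl}(x)$, we have $(S^0)^\tau P=S^0$ for every $i$. Hence $S=S^0$ at $\eta=0$. For general $\eta$, applying $\tau$ to the identity $\sigma_iS=S$ and rearranging gives
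$$
S\,(\eta+zP)=(\eta+z)\,S^\tau. \tag{7}
$$

*Step 2: degree and normalization.* Split $\mathcal H$ into sectors according to the number of occurrences of each odd basis vector. The operators $P$ and $T(u)$ preserve these sectors. On each sector $S^0$ is homogeneous in $(\xi,\eta)$, and so is $S$. Each $H_n$ is a homogeneous polynomial of degree $L-1$. Hence $D$ is a homogeneous polynomial.

At $\eta=0$, equation (3) gives $H_n=K_n\prod_{m\ne n}(\xi_n-\xi_m)$. The operator $\Phi$ commutes with every $K_n$, because $K$ mixes only even basis vectors and $\Phi$ does not distinguish them. Also $\det\Phi=\pm\prod_{a<b}z_{ab}^{Nd^{L-2}}$. Therefore
$$
D|_{\eta=0}=\pm\,\delta^{Ld^{L-1}}\prod_{a<b}z_{ab}^{\,d^L(d-1)+Nd^{L-2}}.
$$
The exponent equals $3\kappa+\mu$. So $D/\Pi$ is homogeneous of degree $0$ and equals $\pm\delta^{Ld^{L-1}}$ at $\eta=0$. To prove (4), it remains to show that $D/\Pi$ is a polynomial.

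*Step 3: symmetry.* The $(-1)$-eigenspace of $P$ has dimension $\mu$, so
$$
\det(\eta+zP)=(\eta+z)^{d^L-\mu}(\eta-z)^\mu.
$$
By (6) and (7), multiplying the rows of $D$ on the right by $\eta+zP$ gives the rows of $D^\tau$, permuted and multiplied by $\eta+z$. Thus
$$
(z-\eta)^\mu D=\pm(z+\eta)^\mu D^\tau .
$$
The product $\Pi$ satisfies the same relation. So $D/\Pi$ is invariant up to sign under all permutations of $\xi$.

*Step 4: no poles.* Every irreducible factor of $\Pi$ is, up to sign, a permutation of $z_{12}$ or of $z_{12}-\eta$. By Step 3, it suffices to show that $z^\kappa$ and $(z-\eta)^\kappa$ divide $D$, where now $z=z_{12}$.

In the definitions of $H_1$ and $H_2$, use
$$
R_{02}(-z)P_{01}=P_{01}R_{12}(-z),\qquad P_{02}R_{01}(z)=R_{12}(z)P_{02}.
$$
Since $R_{12}$ commutes with $K_0$ and with $R_{0m}$ for $m\geq3$, we get $H_1=A\,R_{12}(-z)$ and $H_2=R_{12}(z)\,B$, with $A$ and $B$ polynomial. Hence
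$$
H_1H_2=(\eta^2-z^2)AB. \tag{8}
$$
Row $h$ of $D$ is therefore divisible by $(z-\eta)^{\min(h_1,h_2)}$. These exponents sum to $d^{L-2}\sum_{r=1}^{d-1}(d-r)^2=\kappa$.

Next, $H_1-H_2$ vanishes at $\xi_1=\xi_2$, so it is divisible by $z$. Consider the polynomials $f(x,y)$ of degree less than $d$ in each variable. Among them, the multiples of $(x-y)^r$ form a subspace of dimension $(d-r)^2$. Replace the monomials $H_1^{h_1}H_2^{h_2}$ by the operators $f(H_1,H_2)$, with $f$ running over a basis adapted to this filtration. This is a constant invertible row operation. It exhibits in $D$ a power of $z$ with exponent $d^{L-2}\sum_{r=1}^{d-1}(d-r)^2=\kappa$. This proves (4).

*Step 5: the criterion.* If (5) holds, then (4) supplies one covector for which (1) is a basis. The determinant is polynomial in the covector, so almost every covector works.

Conversely, if $\xi_a=\xi_b$, two members of (1) coincide. Now consider a generic point of a hyperplane $z_{ab}=\pm\eta$. Use (6) to move $\xi_a$ and $\xi_b$ to the first two sites without exchanging them with each other. All the intertwiners used are invertible, so (8) gives $T(\xi_a)T(\xi_b)=0$. By continuity this holds on the whole hyperplane. There, a member of (1) vanishes for every $S$. ∎
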